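\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Non-Gaussian dynamical fluctuations in the Riesz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integrated current and the displacement of a tracer in an infinite line of Brownian particles repelling through the $|x-y|^{-s}$ potential with $0<s<1$. Using the macroscopic fluctuation theory, we go beyond the known variances for both equilibrium and deterministic initial conditions. We show that an arbitrarily weak bias $\lambda$ opens a void in the gas. The void adds a term $|\lambda|^{(2-s)/(1-s)}$ to the cumulant generating function, which is missed at every order of perturbation theory, and we find its amplitude in closed form. For $s<2/3$, this term is the leading deviation from Gaussian statistics. For $s>2/3$, the leading deviation is a fourth cumulant scaling with time as $T^{(3s-2)/(1+s)}$, whose amplitude we obtain as an explicit integral. We also determine the far tails of the distributions.
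\end{abstract}

\maketitle

\section{Introduction}

Particles diffusing on a line without overtaking are strongly correlated. When the interactions are short-ranged, the variances of the integrated current $Q$ and of the tracer displacement $X$ grow as $\sqrt T$ \cite{Harris,Arratia}, and so do the higher cumulants \cite{DG,IMS}. The macroscopic fluctuation theory (MFT) \cite{MFT} gives the fourth cumulant for arbitrary transport coefficients \cite{GB}, and this covers Riesz gases with exponent $s>1$ \cite{GVB}.

Less is known in the long-range regime $0<s<1$. Dandekar, Krapivsky and Mallick \cite{DKM} formulated the non-local MFT for this regime. They found that both variances grow as $T^{s/(1+s)}$, and left the fourth cumulants as an open problem. Their growth law has since been recovered from a low-temperature expansion \cite{Touzo1} and from the linearized Dean--Kawasaki equation \cite{Touzo2}. For the Dyson gas ($s=0$), the generating function of the current has been studied through the complex Burgers equation \cite{DKM2}, and a central limit theorem has been proved in the determinantal case \cite{OS}. Higher cumulants are also available for static linear statistics of trapped Riesz gases \cite{LS}. To our knowledge, no non-Gaussian property of $Q$ or $X$ has been computed for $0<s<1$.

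We now summarize our results. Let $\rho$ be the density, $g$ the coupling constant and $D$ the diffusion coefficient. The relaxation length and the large parameter of the MFT are
\begin{equation}
L=(A_s g\rho T)^{\frac1{1+s}},\qquad N=\frac{\rho L^3}{DT},\qquad
A_s=\frac{\sqrt\pi\,\Gamma(\frac{1-s}2)}{2^s\,\Gamma(1+\frac s2)} .
\label{LN}
\end{equation}
As $T\to\infty$ at fixed $\lambda=\Lambda DT/L^2$, one has $\ln\la e^{\Lambda Q}\ra\simeq N\mu(\lambda)$. Our main result is that for every $0<s<1$ and small $\lambda$,
\begin{equation}
\mu(\lambda)=\sum_{2\le j\le\nu}\kappa_j\frac{\lambda^j}{j!}-n_v B_s|\lambda|^\nu+O(|\lambda|^{\nu+\gamma}),
\qquad \nu=\frac{2-s}{1-s},
\label{main}
\end{equation}
with some $\gamma>0$ and
\begin{equation}
B_s=\frac{(1-s)^2}{2s(2-s)}\left[\frac{2\,\Gamma(1-s)^2}{\Gamma(\frac{1-s}2)^2}\right]^{\frac1{1-s}} .
\label{Bs}
\end{equation}
The $\kappa_j$ are the coefficients given by perturbation theory, and they vanish for odd $j$. The integer $n_v$ counts voids: $n_v=2$ for equilibrium (annealed) initial conditions and $n_v=1$ for deterministic ones. Thus $\mu$ is singular at the origin unless $\nu$ is an even integer. For instance, at $s=\frac12$ the first correction to the Gaussian term is $-2\pi^2n_v|\lambda|^3/[3\Gamma(\frac14)^4]$.

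When $s>\frac23$ we have $\nu>4$, and the leading correction comes from the fourth cumulants,
\begin{equation}
\la Q^4\ra_c\simeq\kappa_4\,\frac{\rho(DT)^3}{L^5},\qquad
\la X^4\ra_c\simeq\kappa_4^X\,\frac{(DT)^3}{\rho^3L^5},\qquad
\frac{T^3}{L^5}\propto T^{\frac{3s-2}{1+s}} .
\label{fourth}
\end{equation}
The amplitudes are given by Eqs.~\eqref{k4} and \eqref{k4X}. Finally, the rate functions grow at large argument $z$ as $z^3/12$ in the deterministic case. In the annealed case they grow as $z^{2-s}$ for the tracer and as $z^{(4+s)/(2+s)}$ for the current.

As in Ref.~\cite{DKM}, our starting point is the MFT action, which we do not derive rigorously from the particle dynamics. Within the MFT, we obtain \eqref{main} from matching upper and lower bounds, with no ansatz for the optimal history.

The paper is organized as follows. Section~\ref{sec:model} defines the model and Sec.~\ref{sec:hydro} the variational problem. In Sec.~\ref{sec:PT} we solve a smoothed problem perturbatively. In Sec.~\ref{sec:void} we compute the cost of the void and derive \eqref{main}. Section~\ref{sec:tails} treats the far tails. Section~\ref{sec:disc} compares the limits $s\to1$ and $s\to0$ with known results. The estimates are proved in two appendices.

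\section{The Riesz gas}
\label{sec:model}

The particles obey
\begin{equation}
\dot x_i=g\sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|^{2+s}}+\sqrt{2D}\,\eta_i ,
\end{equation}
with independent unit white noises. We measure length in units of $L$, time in units of $T$, and the density $q$ in units of $\rho$. Ordinary diffusion and the entropic part of the free energy then carry the factor $DT/L^2\to0$, and they drop out.

We write $\alpha=1+s$, $\int_k=\int dk/2\pi$ and $\la f,n\ra=\int dx\,fn$. In these units the interaction $V$, its inverse $K$ and the relaxation rate $\omega$ are Fourier multipliers:
\begin{equation}
V=|k|^{s-1},\qquad K=|k|^{1-s},\qquad \omega=|k|^{\alpha}.
\end{equation}
We introduce the excess density $n=q-1$ and a height $h$, such that $n=-\p_xh$ and $\p_th=qv$, where $v$ is the velocity. The energy and the Riesz force $-w$ are given by
\begin{equation}
E[n]=\tfrac12\la n,Vn\ra=\tfrac12\int_k\omega|\hat h|^2,\qquad w=\p_xVn=\omega h .
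\end{equation}
Subscripts $0$ and $1$ on a profile denote the initial and final times. The symbol $\lesssim$ hides constants that depend only on $s$, and $C,c$ denote such constants.

\section{Hydrodynamics of the Riesz gas}
\label{sec:hydro}

\subsection{Action and observables}

In the MFT of Ref.~\cite{DKM}, a history with $q\ge0$ has weight $e^{-NI}$, where
\begin{equation}
I=E[n_0]+\frac14\iint q(v+w)^2=\frac{E[n_0]+E[n_1]}2+\frac14\iint q(v^2+w^2)
\label{action}
\end{equation}
and $\iint=\int_0^1dt\int dx$. The two forms agree because $dE/dt=\int dx\,qvw$. In the deterministic case $n_0=0$, while in the annealed case $n_0$ is free.

Following Ref.~\cite{IMS}, we treat both observables through the generalized current
\begin{equation}
Q_y=h(y,1)-h(0,0),\qquad \mu_y(\lambda)=\max\,[\lambda Q_y-I],\qquad |y|\le1 .
\end{equation}
Equivalently, $\lambda Q_y=\la f_1,n_1\ra+\la f_0,n_0\ra$ with the step potentials $f_1=\lambda\theta(x-y)$ and $f_0=-\lambda\theta(x)$. The function in \eqref{main} is $\mu=\mu_0$. It is even by reflection symmetry, so we take $\lambda>0$.

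The label $\xi=x-h$ is carried by the flow. The tracer therefore ends beyond $z$ exactly when $Q_z\ge z$. The events $Q\ge\rho Lz$ and $X\ge Lz$ have probabilities $e^{-N\Phi_Q(z)}$ and $e^{-N\Phi_X(z)}$, where
\begin{equation}
\Phi_Q(z)=\min\{I:Q_0\ge z\},\qquad \Phi_X(z)=\min\{I:Q_z\ge z\}.
\end{equation}
In the deterministic case $\Phi_X=\Phi_Q$ by translation invariance.

We shall need an a priori bound. Equation \eqref{action} gives $E[n(t)]\le I$ and $\iint qv^2\le4I$. The Cauchy--Schwarz inequality in Fourier space gives $|h(x)-h(x')|\lesssim\sqrt E\,|x-x'|^{s/2}$. Averaging $h_1-h_0=\int dt\,qv$ over an interval $(0,R)$, we obtain
\begin{equation}
|Q_0|\lesssim I^{1/2}R^{s/2}+R^{-1}I^{1/2}\big(R+I^{1/2}R^{s/2}\big)^{1/2}.
\label{apriori}
\end{equation}
With $R=1$ this yields $|Q_y|\lesssim I^{1/2}+I^{3/4}$. Optimal histories thus have $I\lesssim\lambda^2$ at small $\lambda$.

\subsection{Reversibility and convexity}

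Let $\mathcal C[n_0\to n_1]$ be the minimum of $\frac14\iint q(v+w)^2$ between given end profiles. By \eqref{action} and time reversal,
\begin{equation}
\min I=E[n_0]+E[n_1]+\mathcal K,\qquad
\mathcal K=\mathcal C[n_0\to n_1]-E[n_1]=\mathcal C[n_1\to n_0]-E[n_0].
\label{split}
\end{equation}
The key observation is that $\mathcal K$ hardly depends on the small-scale structure of the end profiles.

To see this, describe a profile by the position $x(\xi)$ of the label $\xi$, and let $W=\|x-x'\|$ be the $L^2(d\xi)$ distance between two profiles. The force $w$ is the gradient of $E$ with respect to $x(\xi)$, and this is how we define it for singular profiles. The particles are ordered and $|x|^{-s}$ is convex on each half-line, so $E$ is convex in $x(\xi)$ \cite{McCann}. Hence $\int d\xi\,(w-w')(x-x')\ge0$.

Take a history driven by the force $\mathcal F=\dot x+w$, whose cost is $\frac14\int dt\,\|\mathcal F\|^2$. Start a second history at distance $W$ and drive it with $\mathcal F-(x'-x)/(1-t)$. Convexity gives $\frac d{dt}\|x'-x\|\le-\|x'-x\|/(1-t)$, so $\|x'-x\|\le(1-t)W$. The two histories meet at $t=1$, and the extra force has norm at most $W$. Therefore $\sqrt{\mathcal C}$ changes by at most $W/2$ when the starting profile is moved by $W$. This is a weak-noise version of the coupling behind Wang's Harnack inequality \cite{Wang}; see Ref.~\cite{Suzuki} for that inequality in the Dyson gas.

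By \eqref{split}, the argument applies to either end. If the energies and the cost are $O(\lambda^2)$, moving an end profile by $W\lesssim\lambda$ changes $\mathcal K$ by
\begin{equation}
|\delta\mathcal K|\lesssim\lambda W .
\label{Lip}
\end{equation}
To estimate $W$ we use Peyre's inequality \cite{Peyre},
\begin{equation}
W\le2\sqrt2\,\|h-h'\|_{L^2(dx)}\qquad\text{if } q'\ge\tfrac12 .
\label{Peyre}
\end{equation}
It follows by moving along $h_\tau=(1-\tau)h+\tau h'$. On this path $q_\tau\ge\tau/2$, and the squared speed is $\int dx\,(h-h')^2/q_\tau$.

\section{Perturbative solution}
\label{sec:PT}

At first order in $\lambda$, the final density contains the term $Kf_1\propto\lambda\sgn(x-y)|x-y|^{s-1}$. It makes the density negative next to the step, however small $\lambda$ is. The expansion in $\lambda$ \cite{KM,DKM} therefore cannot be used as it stands. We first round the steps over a length $\ell\le1$, replacing $f$ by $Pf$ with $P=e^{-\ell|k|}$. The operator $P$ is a convolution with a positive kernel. We denote the resulting generating function by $\mu_y^\ell$.

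\subsection{Governing equations for a rounded step}

Write $\frac14q(v+w)^2=\max_a[a\,\p_th+qab]$ with $b=w-a$. In the notation of Ref.~\cite{DKM}, $a=\p_xp$. Then $\mu_y^\ell$ is the stationary value of
\begin{equation}
\lambda[(Ph_1)(y)-(Ph_0)(0)]-E[n_0]-\iint(a\,\p_th+ab)-\iint nab ,
\label{functional}
\end{equation}
where $n=-\omega^{-1}\p_x(a+b)$. Only the last term is cubic. Its variation is $\delta\int dx\,nab=\la r,\delta b\ra+\la\bar r,\delta a\ra$ with
\begin{equation}
r=na+\omega^{-1}\p_x(ab),\qquad \bar r=nb+\omega^{-1}\p_x(ab).
\end{equation}
The MFT equations and boundary conditions become
\begin{gather}
\p_ta=\omega(a+r),\qquad \p_tb=-\omega(b+\bar r),\label{EL}\\
\hat a(k,1)=\lambda e^{-\ii ky-\ell|k|},\qquad
\hat b(k,0)|_{\rm ann}=-\lambda e^{-\ell|k|},\qquad
\hat b(k,0)|_{\rm det}=-\hat a(k,0).\label{BC}
\end{gather}
The true expansion parameter is
\begin{equation}
\epsilon=\lambda\ell^{s-1}.
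\end{equation}
In Appendix~\ref{app:A} we show that the series in $\lambda$ converges for complex $|\epsilon|<c$, with $\int_k|\hat n|\lesssim|\epsilon|$ at all times. We also show that for real $\lambda$ it gives the global maximum.

Write $\mu_y^\ell=\sum_{j\ge2}m_j(\ell,y)\lambda^j$. By stationarity, $\p_\ell$ acts only on the operator $P$ in \eqref{functional}, so $|\p_\ell\mu_y^\ell|\lesssim|\lambda\epsilon|$. Cauchy's estimate then gives $|\p_\ell m_j|\le C^j\ell^{(s-1)(j-1)}$, and also $|m_j(1,y)|\le C^j$. Let $J=\lfloor\nu\rfloor+1$. Since $(1-s)(\nu-1)=1$, integrating from $\ell$ to $1$ yields
\begin{equation}
\Big|\sum_{j\ge J}m_j\lambda^j\Big|\lesssim\lambda^J\ell^{1-(1-s)(J-1)}=\lambda^\nu\epsilon^{J-\nu}.
\label{tail}
\end{equation}

\subsection{The first coefficients}

Set $\eta=0$ in the annealed case and $\eta=1$ in the deterministic case. At $\ell=0$ and $y=0$, the first-order solution is
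\begin{equation}
\hat a=\lambda e^{-\omega(1-t)},\qquad \hat b=-\lambda e^{-\omega(t+\eta)},\qquad
\hat n=-\ii\zeta(\hat a+\hat b),\qquad \zeta(k)=\sgn(k)|k|^{-s}.
\end{equation}
Nonzero $\ell$ and $y$ only insert the factors appearing in \eqref{BC}, whose modulus is at most one. The second order reproduces the variances of Ref.~\cite{DKM}:
\begin{equation}
m_2|_{\rm ann}=\int_k\frac{1-e^{-\omega}\cos ky}{\omega},\qquad
\kappa_2|_{\rm ann}=2^{1/\alpha}\kappa_2|_{\rm det}=\frac{2\Gamma(1/\alpha)}{\pi s}.
\label{k2}
\end{equation}

For higher orders, note that \eqref{functional} is a sum of a linear, a quadratic and a cubic term. Euler's relation at the stationary point gives
\begin{equation}
\sum_j(j-2)\,m_j\lambda^j=-\iint nab .
\label{Euler}
\end{equation}
The fourth order thus requires the fields only to second order. These are
\begin{equation}
a^{(2)}(t)=-\int_t^1dt'\,\omega e^{-\omega(t'-t)}r(t'),\qquad
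b^{(2)}(t)=-\int_0^tdt'\,\omega e^{-\omega(t-t')}\bar r(t')-\eta\,e^{-\omega t}a^{(2)}(0).
\end{equation}
The sources are evaluated on the first-order solution:
\[
\hat r=-\ii\lambda^2F(k;1-t,t+\eta),\qquad \hat{\bar r}=-\ii\lambda^2F(k;t+\eta,1-t),
\]
where
\begin{equation}
F(k;u,u')=\int_l e^{-u\omega(k-l)}\Big\{\zeta(k)e^{-u'\omega(l)}+\zeta(l)\big[e^{-u\omega(l)}-e^{-u'\omega(l)}\big]\Big\}.
\label{F}
\end{equation}
By \eqref{Euler}, $2m_4\lambda^4=-\int dt\,[\la r,b^{(2)}\ra+\la\bar r,a^{(2)}\ra]$. Therefore $\kappa_4=24m_4$ is
\begin{multline}
\kappa_4=24\int_k\omega\bigg\{\int_0^1dt'\int_0^{t'}dt\;e^{-\omega(t'-t)}F(k;t+\eta,1-t)\,F(k;1-t',t'+\eta)\\
-\frac\eta2\bigg[\int_0^1dt\;e^{-\omega t}F(k;1-t,t+1)\bigg]^2\bigg\}.
\label{k4}
\end{multline}

To check convergence, take absolute values in \eqref{F}, split the integral at $|l|=|k|/2$, and use $u+u'\ge1$. This gives $|F|\lesssim|k|^{-s}+u^{-(1-s)/\alpha}e^{-cu\omega(k)}$. The $k$-integrand in \eqref{k4} is then bounded near $k=0$ and is $O(|k|^{-2s})$ at infinity. For $s>\frac12$, dominated convergence shows that $24m_4(\ell,y)\to\kappa_4$ as $\ell,y\to0$.

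For the annealed tracer we also need the $y$-dependence of the lower orders. Equations \eqref{k2} and \eqref{Euler} give
\begin{align}
m_2&=\tfrac12\kappa_2+\tfrac12c_1y^2+O(y^4),\qquad c_1=\frac1{\pi\alpha}\Gamma\Big(\frac{2-s}{\alpha}\Big),\label{m2}\\
m_3&=-2\int_0^1dt\int_k\int_l\sin(ky)\,\zeta(l)\,e^{-(1-t)\omega(k)-t\omega(l)-t\omega(k-l)}=-2c_2y+o(y).\label{m3}
\end{align}
Let $G_t(x)$ and $H_t(x)$ have Fourier transforms $e^{-\omega t}$ and $-\ii\zeta e^{-\omega t}$. Then
\begin{equation}
c_2=-\iint H_t\,G_t\,\p_xG_{1-t}.
\label{c2}
\end{equation}

\section{The void}
\label{sec:void}

\subsection{Static problem}

Consider the gas in equilibrium in the step $f=\lambda\theta(x)$. We maximize $\la f,n\ra-E[n]$ subject to $q\ge0$. The maximizer is $n=K(f+\psi)$, where the multiplier $\psi\ge0$ vanishes wherever $q>0$. The constraint lowers the maximum by $\Delta=\frac12\la\psi,K\psi\ra$. For the log gas this problem was solved in Ref.~\cite{Index}.

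Put $\beta=1-s$ and $\phi=f+\psi$. We claim that the void is an interval $(-d,0)$, that $\phi$ is continuous, and that
\begin{equation}
\phi'(x)=\frac{(x+d)^{\beta/2}(-x)^{\beta/2-1}}{\Gamma(\beta)}\quad(-d<x<0),\qquad \phi'=0\ \text{ elsewhere}.
\label{phi}
\end{equation}
Since $K\theta=\pi^{-1}\Gamma(\beta)\sin(\frac{\pi\beta}2)\sgn(x)|x|^{-\beta}$, the corresponding profile is
\begin{equation}
n(x)=\frac{\sin(\pi\beta/2)}{\pi}\int_{-d}^0du\,(u+d)^{\beta/2}(-u)^{\beta/2-1}\,\frac{\sgn(x-u)}{|x-u|^{\beta}} .
\label{profile}
\end{equation}
For $-d\le x<0$, the function $(u+d)^{\beta/2}u^{\beta/2-1}(u-x)^{-\beta}$ is analytic outside $[-d,0]$ and behaves as $1/u$ at infinity. Collapsing a large circle onto the cut gives $n(x)=-1$. Equation \eqref{profile} also shows that $n>0$ for $x>0$, and that $|n|<1$ for $x<-d$. Finally $\psi\ge0$, because $\phi$ increases. All the conditions of this concave problem are met, provided $\phi(0)=\lambda$. This fixes
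\begin{equation}
d^{\,\beta}=2\lambda\,\Gamma(\beta)^2/\Gamma(\beta/2)^2 .
\end{equation}
Integration by parts against \eqref{phi} leads to Beta integrals:
\[
\int dx\,\psi=\frac{\beta\lambda d}{2(2-s)},\qquad \la\psi,Kf\ra=-\frac{\beta\lambda d}{2s}.
\]
In the void $K\psi=-1-Kf$, and therefore
\begin{equation}
\Delta=\frac{\beta^2\lambda d}{2s(2-s)}=B_s\lambda^\nu,\qquad \int dx\,\psi=(\nu-2)\Delta ,
\label{Delta}
\end{equation}
with $B_s$ as in \eqref{Bs}. If the background density is $\rho'$ instead of $1$, scaling multiplies $\Delta$ by $\rho'^{\,2-\nu}$.

\subsection{The cumulant generating function}

The void has width $d\sim\lambda^{1/(1-s)}$, and $\epsilon\ll1$ means $d\ll\ell$. By \eqref{split} and \eqref{Lip}, structures smaller than $\ell$ should cost only their static energy, once for each end profile that is free to fluctuate. Appendix~\ref{app:B} makes this precise. For small $\epsilon$, uniformly in $y$,
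\begin{equation}
\mu_y=\mu_y^\ell+n_v(S_\ell-\Delta)+O\big(\epsilon\Delta+\lambda^2\ell^{\alpha/2}\big),\qquad
S_\ell=\frac{\lambda^2}2\int_k\frac{1-e^{-2\ell|k|}}{\omega}\propto\lambda^2\ell^s .
\label{match}
\end{equation}
Here $S_\ell$ is the Gaussian contribution removed by the rounding.

Fix $\vartheta$ with $2s/(1+s)<\vartheta<1$. Given a small $\lambda_0$, choose $\ell=\lambda_0^{\vartheta/(1-s)}$, so that $\epsilon\le\lambda_0^{1-\vartheta}$ for $\lambda\le\lambda_0$. The errors in \eqref{tail} and \eqref{match} are then $O(\lambda_0^{\nu+\gamma})$ with
\[
\gamma=\min\Big\{(J-\nu)(1-\vartheta),\ \frac{\vartheta\alpha/2-s}{1-s}\Big\}>0 .
\]
On the whole interval $[0,\lambda_0]$, the function $\mu_y+n_v\Delta$ thus equals the polynomial $n_vS_\ell+\sum_{j\le\nu}m_j(\ell,y)\lambda^j$ up to $O(\lambda_0^{\nu+\gamma})$.

The polynomials built for $\lambda_0$ and $\lambda_0/2$ agree to this accuracy on $[0,\lambda_0/2]$. Their $j$th coefficients therefore differ by $O(\lambda_0^{\nu+\gamma-j})$. For $j\le\nu$ these differences form a convergent geometric series under repeated halving of $\lambda_0$. So the coefficients have limits as $\ell\to0$, and
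\begin{equation}
\mu_y(\lambda)=\sum_{2\le j\le\nu}m_j(0,y)\lambda^j-n_vB_s\lambda^\nu+O(\lambda^{\nu+\gamma})
\label{muy}
\end{equation}
uniformly in $y$. Setting $y=0$ gives \eqref{main}.

As usual in the MFT, we identify the Taylor coefficients of $N\mu$ with the leading terms of the cumulants. For $j<\nu$,
\begin{equation}
\la Q^j\ra_c\simeq\kappa_j\,\rho L\,(DT/L^2)^{j-1}\propto T^{\frac{1-s}{1+s}(\nu-j)} ,
\end{equation}
and $j=4$ gives \eqref{fourth}. The orders that precede the singular term are precisely those with a positive growth exponent. At $s=\frac23$ the two corrections merge, and the coefficient of $\lambda^4$ is $\kappa_4/24-n_vB_{2/3}$.

\subsection{Rate functions of the current and of the tracer}

Take $y=0$ for the current and $y=z$ for the tracer. For every $\lambda>0$ we have $\Phi(z)\ge\lambda z-\mu_y(\lambda)$.

For the converse, let $\lambda_0=4z/\kappa_2$. The trial profiles of Appendix~\ref{app:B} satisfy $\lambda Q_y-I\ge\mu_y(\lambda)-O(z^{\nu+\gamma})$ for $\lambda\le\lambda_0$. Their current $Q_y$ is continuous in $\lambda$ and vanishes at $\lambda=0$. It exceeds $z$ at $\lambda_0$, since $\mu_y(\lambda_0)\simeq\kappa_2\lambda_0^2/2$. At some intermediate $\lambda$ it equals $z$. Hence $\Phi(z)=\max_{\lambda\le\lambda_0}[\lambda z-\mu_y(\lambda)]+O(z^{\nu+\gamma})$.

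To leading order, the non-Gaussian terms of \eqref{muy} can be evaluated at $\lambda=z/\kappa_2$:
\begin{equation}
\Phi_Q(z)-\frac{z^2}{2\kappa_2}=
\begin{cases}
n_vB_s\,(z/\kappa_2)^\nu+o(z^\nu)& s<\frac23\\[2pt]
\big(n_vB_s-\frac{\kappa_4}{24}\big)(z/\kappa_2)^4+o(z^4)& s=\frac23\\[2pt]
-\frac{\kappa_4}{24}\,(z/\kappa_2)^4+o(z^4)& s>\frac23 .
\end{cases}
\end{equation}
The same formula holds for $\Phi_X$ with $\kappa_4^X$ in place of $\kappa_4$. In the deterministic case $\kappa_4^X=\kappa_4$. In the annealed case, inserting $y=\kappa_2\lambda$ into \eqref{m2} and \eqref{m3} gives
\begin{equation}
\kappa_4^X=\kappa_4+12c_1\kappa_2^2-48c_2\kappa_2 .
\label{k4X}
\end{equation}

The two annealed amplitudes always differ. Indeed, $|H_t(x)|\le c_1|x|\,t^{-(2-s)/\alpha}$, and $x\,\p_xG_t\le0$ because symmetric stable laws are unimodal. Self-similarity gives $\p_x(xG_t)=-\alpha t\,\p_tG_t$, so that $-\int dx\,xG_t\,\p_xG_{1-t}=tG_1(0)$, with $G_1(0)=\Gamma(1/\alpha)/(\pi\alpha)$. Equation \eqref{c2} then yields $|c_2|\le c_1\kappa_2/6$, and
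\begin{equation}
\kappa_4^X-\kappa_4\ge4c_1\kappa_2^2>0 .
\label{gap}
\end{equation}

\section{Far tails}
\label{sec:tails}

Under a dilation $x\to zx$ at fixed density, $\iint qv^2$ scales as $z^3$, $E$ as $z^{2-s}$, and $\iint qw^2$ as $z^{1-2s}$. We use these scalings to find the behavior at $z\to\infty$.

\emph{Deterministic case.} The labels in $(-z,0)$ must all reach the origin, so \eqref{action} gives $I\ge\frac14\int_0^z\xi^2d\xi$. Conversely, take a smooth history that compresses a unit mass into a thin layer just beyond the origin, and dilate it. Only the kinetic term survives at order $z^3$. Hence
\begin{equation}
\Phi_Q=\Phi_X\simeq z^3/12 ,
\end{equation}
as for independent particles \cite{DG}.

\emph{Annealed tracer.} The function $\varphi=[x(z-x)]_+^{(1-s)/2}/\Gamma(2-s)$ satisfies $K\varphi=1$ on $(0,z)$ \cite{Getoor}, and $K\varphi<0$ outside. The profile $n=-K\varphi$ empties the interval and has energy $\frac12\int dx\,\varphi$. Holding a smoothed and slightly widened version of it at rest costs only a further $O(z^{1-2s})$, and achieves $Q_z=z$.

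For the lower bound, fix $\delta>0$. The mass initially in $(0,(1-\delta)z)$ must travel at least $\delta z$, so it is at most $4I/(\delta z)^2=O(z^{-s})$. With $\varphi$ built on this shorter interval,
\[
E[n_0]\ge-\la\varphi,n_0\ra-\tfrac12\la\varphi,K\varphi\ra=\tfrac12\int dx\,\varphi-O(z^{1-2s}).
\]
Letting $z\to\infty$ and then $\delta\to0$, we find
\begin{equation}
\Phi_X\simeq\frac{\Gamma(\frac{3-s}2)^2}{2\,\Gamma(2-s)\Gamma(3-s)}\;z^{2-s}.
\end{equation}

\emph{Annealed current.} Choosing $R=I^{1/(4+s)}$ in \eqref{apriori} gives $z\lesssim I^{(2+s)/(4+s)}$. Conversely, add a smooth bump of mass $z$ and width $R$ to the uniform gas, and translate it across the origin. This costs $O(z^2R^{-s}+zR^2+z^3R^{-2-2s})$. Taking $R=z^{1/(2+s)}$, we conclude that
\begin{equation}
z^{\frac{4+s}{2+s}}\lesssim\Phi_Q\lesssim z^{\frac{4+s}{2+s}} .
\end{equation}
In equilibrium the tracer thus has tails heavier than Gaussian, with an exponent different from that of the current.

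\section{Discussion}
\label{sec:disc}

We have determined the leading non-Gaussian statistics of the current and of the tracer throughout $0<s<1$. Two limits provide independent checks.

\subsection{The limit $s\to1$}

The integrand of \eqref{F} is regular at $l=0$, and \eqref{k4} extends continuously to $s=1$. There our scaled equations are those of a diffusive system with diffusivity $q$ and mobility $2q$. The kernel $G_t$ is Gaussian, and the source is $\p_xr=\lambda^2[\p_x(H_uG_u)-H_{1-u}\p_xG_u]$ with $u=1-t$ in the annealed case. The products of the first terms, the cross terms and the second terms contribute to \eqref{k4}, respectively,
\[
\frac{3(23-16\sqrt2)}{4\sqrt\pi},\qquad
\frac{9\sqrt3-6-3\pi}{\pi^{3/2}},\qquad
\frac{12+15\pi(2\sqrt2-3)}{4\pi^{3/2}} .
\]
Using also $c_2=\frac18-\frac1{4\pi}$, we obtain
\begin{equation}
\kappa_4=\frac{9\sqrt3-3+3\pi-9\pi/\sqrt2}{\pi^{3/2}}\approx0.36,\qquad
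\kappa_4^X=\frac{45+9\sqrt3-9\pi-9\pi/\sqrt2}{\pi^{3/2}}\approx2.21 .
\end{equation}
The second value coincides with Eq.~(9) of Grabsch and B\'enichou \cite{GB} for these transport coefficients. Both annealed amplitudes are therefore positive near $s=1$.

\subsection{The limit $s\to0$}

Here $\nu\to2$, and both $\kappa_2$ and $B_s$ have a pole at $s=0$. The poles cancel in \eqref{main}. In the annealed case,
\begin{equation}
\tfrac12\kappa_2\lambda^2-2B_s|\lambda|^\nu\ \to\ \frac{\lambda^2}\pi\Big[\ln\frac{2\pi}{|\lambda|}+\frac32\Big].
\label{Dyson}
\end{equation}
This explains the singularity of perturbation theory at $s=0$ noticed in Ref.~\cite{DKM}. The logarithm agrees with Ref.~\cite{DKM2}. The constant does not: in our units, the bracket in the preprint of that work reads $\ln(\pi/|\lambda|)+\frac12$.

Our constant can be tested against an exact result. At $s=0$, two steps a distance $L$ apart have the same Gaussian term as two steps a time $T$ apart, because $\int_0^\infty dk\,(\cos k-e^{-k})/k=0$. For $g=2D$ the equilibrium state is the sine process. The centered number of its points in a long interval $L$ has the cumulant generating function \cite{BW}
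\[
\frac{\Lambda^2}{2\pi^2}\ln(2\pi\rho L)+4\ln\Big|\mathsf G\Big(1+\frac{\ii\Lambda}{2\pi}\Big)\Big|
\simeq\frac{\Lambda^2}{2\pi^2}\Big[\ln\frac{4\pi^2\rho L}{\Lambda}+\frac32\Big],
\]
where $\mathsf G$ is the Barnes function and the last form holds for $\Lambda\gg1$. With $N=2\pi\rho^2L^2$ and $\Lambda=2\pi\rho L\lambda$, this is exactly $N$ times \eqref{Dyson}.

\subsection{Open problems}

Our results concern the limit $T\to\infty$ at fixed $\lambda$. A microscopic proof of the MFT for these observables, and of the exchange of limits behind \eqref{fourth}, is not attempted here. We have evaluated \eqref{k4} in closed form only at $s=1$ in the annealed case, and have not established its sign for all $s$. Equation \eqref{gap} guarantees that at least one annealed amplitude is nonzero at every $s>\frac23$. The constant in the annealed tail of the current, and the full function $\mu(\lambda)$, remain unknown.

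\appendix

\section{Convergence and optimality of the perturbative solution}
\label{app:A}

\emph{Convergence.} We use Fourier norms of the type introduced in Ref.~\cite{LeiLin}:
\[
\|u\|_\sigma=\int_k|k|^\sigma|\hat u|,\qquad [u]=\sup_t\|u\|_{-s}+\int_0^1dt\,\|u\|_1 .
\]
Since $\omega|k|^{-s}=|k|$, the solution of $\p_tu=-\omega u+\Sigma$ obeys $[u]\le2\|u(0)\|_{-s}+2\int dt\,\|\Sigma\|_{-s}$. The same holds backward in time. The sources in \eqref{EL} satisfy
\begin{align*}
\|\p_x(ab)\|_{-s}&\le\|a\|_{1-s}\|b\|_0+\|a\|_0\|b\|_{1-s},\\
\|\omega(na)\|_{-s}&\le\|a+b\|_{1-s}\|a\|_0+\|a+b\|_{-s}\|a\|_1 ,
\end{align*}
and likewise for $nb$. H\"older's inequality gives $\|u\|_{1-s}\le\|u\|_1^{1/\alpha}\|u\|_{-s}^{s/\alpha}$ and $\|u\|_0\le\|u\|_1^{s/\alpha}\|u\|_{-s}^{1/\alpha}$. As $1/\alpha+s/\alpha=1$, the time integrals of the sources are $O(([a]+[b])^2)$.

The data \eqref{BC} have norm $\|a(1)\|_{-s}=\Gamma(1-s)|\epsilon|/\pi$. For small complex $\epsilon$, the iteration of \eqref{EL} is therefore a contraction. Its limit is analytic in $\lambda$ and satisfies $[a]+[b]\lesssim|\epsilon|$. In particular $\|n\|_0\lesssim|\epsilon|$. The same iteration bounds $\hat a$ and $\hat b$ uniformly in $k$ and gives $\hat a+\hat b=O(k)$ at small $k$, so the action is finite. At $\ell=1$ we have $|\p_\lambda\mu_y^\ell|\le\int dt\,\|q(a-b)\|_0+\|n_0\|_0\lesssim|\lambda|$, which gives $|m_j(1,y)|\le C^j$.

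\emph{Optimality.} We adapt the modulated-energy method \cite{Duerinckx,Serfaty}. Mark the above solution by a star, and let $\delta$ denote the deviation of any other history from it, with $a=(v+w)/2$. Let $\mathcal S=I-\la Pf_1,n_1\ra-\la Pf_0,n_0\ra$. Expand
\[
qa^2=q\,\delta a^2+a^*\p_th+qa^*(w-a^*).
\]
The terms linear in $\delta h$ cancel by \eqref{EL} and \eqref{BC}, leaving
\begin{equation}
\mathcal S-\mathcal S^*=E[\delta n_0]+\iint q\,\delta a^2+\iint a^*\delta n\,\delta w .
\label{mod}
\end{equation}
Moreover,
\begin{equation}
\frac{dE[\delta n]}{dt}=\int dx\,\big[q\,\delta w(2\delta a-\delta w)+v^*\delta n\,\delta w\big]\le\int dx\,\big[q\,\delta a^2+v^*\delta n\,\delta w\big].
\label{Gron}
\end{equation}
The elementary bound $\big|k|k|^{s-1}+l|l|^{s-1}\big|\le2|k+l|\,|kl|^{(s-1)/2}$, applied after symmetrizing in Fourier space, gives
\[
\Big|\int dx\,u\,\delta n\,\delta w\Big|\le2\|u\|_1E[\delta n].
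\]
Since $\int dt\,(\|a^*\|_1+\|v^*\|_1)\lesssim\epsilon$, Gronwall's lemma and \eqref{Gron} bound $\sup_tE[\delta n]$ by $e^{C\epsilon}$ times the sum of the first two terms of \eqref{mod}. The third term is then at most $C\epsilon$ times that sum, and $\mathcal S\ge\mathcal S^*$.

\section{Derivation of Eq.~\eqref{match}}
\label{app:B}

By \eqref{split}, $\mu_y$ is the maximum over end profiles of
\[
\sum_{\rm ends}\big(\la f,n\ra-E[n]\big)-\mathcal K ,
\]
and $\mu_y^\ell$ is the same with $Pf$ in place of $f$. The sum runs over the $n_v$ fluctuating ends. The initial end is the mirror image of the final one, so we describe one end and drop its index. By \eqref{apriori}, the optimal histories of both problems have $I\lesssim\lambda^2$, so \eqref{Lip} applies.

\emph{Lower bound.} Let $n^*$ be the end profile of the rounded problem. Both $n^*$ and $KPf$ are uniformly $O(\epsilon)$. Let $\psi$ solve the static problem with background density $\rho'=1-C\epsilon$, and put
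\[
\chi=(1-P)f+\psi .
\]
Since $d\lesssim\ell$, we have $|\hat\chi|\lesssim\lambda\min(\ell,1/|k|)$. Expanding the quadratic form and using \eqref{Delta}, we find that $n=n^*+K\chi$ satisfies
\begin{align}
\la f,n\ra-E[n]-\big(\la Pf,n^*\ra-E[n^*]\big)&=S_\ell-\tfrac12\la\psi,K\psi\ra-\la\psi,n^*-KPf\ra\nonumber\\
&=S_\ell-\Delta+O(\epsilon\Delta).
\label{low}
\end{align}

Our trial profile is this $n$ with the modes $|k|<1$ removed from $\chi$. The removal changes the density by $O(\lambda\ell)$. It changes \eqref{low} by $O(\lambda^2\ell)$, because $\int_{|k|<1}(|\hat n^*|+K|\hat f|)\lesssim\lambda$. For $C$ large enough, the trial density exceeds $\rho'+K(f+\psi)\ge0$, so it is admissible. By \eqref{Peyre}, its distance from $n^*$ obeys
\[
W^2\lesssim\int_{|k|>1}|k|^{-2s}|\hat\chi|^2\lesssim\lambda^2\ell^{\alpha}.
\]
Thus $\mathcal K$ changes by $O(\lambda^2\ell^{\alpha/2})$, and $\mu_y$ is at least the right-hand side of \eqref{match}.

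\emph{Upper bound.} Now let $n$ be an optimal end profile of the original problem (a profile within $\lambda^{\nu+1}$ of the optimum serves equally well). Define
\[
e=n-Kf,\qquad M=\tfrac12\int_k|k|^{s-1}(1-P^2)|\hat e|^2 .
\]
Completing the square gives the identity
\begin{equation}
\la f,n\ra-E[n]=\la Pf,Pn\ra-E[Pn]+S_\ell-M .
\label{square}
\end{equation}
The smoothed profile $Pq$ is nonnegative, so it is admissible in the rounded problem.

Suppose for the moment that $Pq\ge\frac12$ at each end. We use $(1-P)^2\le\ell^2\omega$ for $|k|<1$ and $(1-P)^2\le\ell\omega(1-P^2)$ for $|k|>1$. Then \eqref{Peyre} bounds the distance between $n$ and $Pn$ by
\[
W^2\lesssim\ell^2E[n]+\ell(S_\ell+M)\lesssim\lambda^2\ell^\alpha+\ell M .
\]
Combining this with \eqref{Lip} and \eqref{square},
\begin{equation}
\mu_y\le\mu_y^\ell+\sum_{\rm ends}\Big[S_\ell-M+C\lambda^2\ell^{\alpha/2}+C\lambda\sqrt{\ell M}\Big].
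\label{up}
\end{equation}
Comparison with the lower bound forces $M\lesssim\Delta+\lambda^2\ell^{\alpha/2}\lesssim\lambda^2\ell^s$. The last term in \eqref{up} is therefore $O(\lambda^2\ell^{\alpha/2})$.

This also justifies the supposition. We have $\int_kKP^2/(1-P^2)\propto\ell^{s-2}$, so the Cauchy--Schwarz inequality gives $|Pe|\lesssim(M\ell^{s-2})^{1/2}\lesssim\epsilon$. Hence $Pq\ge\frac12$ implies the stronger bound $Pq\ge1-C\epsilon$. At $\ell=1$ the supposition holds because $|Pn|\lesssim\sqrt{E[n]}\lesssim\lambda$. By continuity in $\ell$, it holds as long as $\epsilon$ is small.

It remains to show that positivity of the density forces $M$ to be nearly $\Delta$. Take the static solution $\psi$ with unit background. From $\la\psi,q\ra\ge0$ and $\la\psi,1+Kf+K\psi\ra=0$ we get $\la\psi,e\ra\ge2\Delta$. Then the Cauchy--Schwarz inequality and $|\hat\psi|\le\int dx\,\psi\lesssim\Delta$ give
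\[
4\Delta^2\le2M\int_k\frac{K|\hat\psi|^2}{1-P^2}\le2M\big(2\Delta+C\Delta^2\ell^{s-2}\big).
\]
Since $\Delta\ell^{s-2}=B_s\epsilon^\nu$, we obtain $M\ge\Delta(1-C\epsilon^\nu)$. Inserting this into \eqref{up} completes the derivation of \eqref{match}.

\end{document}
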